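# A short proof that the moduli space of stable rank 3 bundles on $\mathbb P^3$ with Chern classes $(0,2,0)$ is irreducible of dimension 16

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, from textbook results, of a theorem of Andrade, Santiago, Silva and Sobral. A dimension count shows that every Gieseker stable rank 3 bundle on $\mathbb P^3$ with Chern classes $(0,2,0)$ is an instanton bundle. Linear algebra then shows that, up to a change of coordinates, all these bundles are quotients of one fixed bundle.

## 1. Introduction

We work over $\mathbb C$. *Stable* means Gieseker stable. Let $\mathcal B=\mathcal B(0,2,0)$ be the moduli scheme of stable rank 3 vector bundles on $\mathbb P^3$ with $(c_1,c_2,c_3)=(0,2,0)$.

As in [ASSS], a bundle $F$ with $c_1=0$ is an *instanton bundle* if
$$H^0(F(-1))=H^1(F(-2))=H^2(F(-2))=H^3(F(-3))=0.$$
It is a *generalized 't Hooft* instanton bundle if moreover $h^0(F(1))\ge \operatorname{rk}F-1$.

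**Theorem.** *The scheme $\mathcal B$ is nonempty, irreducible and smooth, of dimension $16$. Every $F\in\mathcal B$ is an instanton bundle with $h^0(F(1))=6$, and hence a generalized 't Hooft instanton bundle.*

### Previous results

The main theorem of Andrade, Santiago, Silva and Sobral [ASSS] states that $\mathcal B$ is irreducible of dimension 16 and that its generic point is a generalized 't Hooft instanton bundle. Their proof has two parts.

1. The instanton property is deduced from the Okonek–Spindler theory of the spectrum and a Hartshorne–Serre correspondence with quintic curves.
2. Irreducibility and the dimension are deduced from a correspondence with rank 2 reflexive sheaves with Chern classes $(-1,3,3)$. This uses Chang's results [Ch] on the moduli and cohomology of those sheaves.

I know of no other proof of the full statement. For *slope stable* bundles, the instanton property also follows from finer results of Okonek–Spindler and Coandă on the spectrum. These are summarized in [Co, §1] as applications of the restriction theorem of Ein, Hartshorne and Vogelaar [EHV]. However, $\mathcal B$ contains bundles that are not slope stable (see the final remark).

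Coandă [Co] treats the slope stable case with $c_2=3$ by spectra and monads. The work of Halic and Tajarod [HT] on higher rank instantons assumes that $c_2$ is at least the rank, which excludes our case.

### What is new

The contribution is the proof, which replaces both parts above by elementary arguments.

1. Put $a=h^1(F(-2))$ and $e=h^2(F(-1))$. Restriction to one plane gives $e\le1$. A single inequality about spaces of matrices (Lemma 3) then gives
$$e\le 1\ \Longrightarrow\ a\le 2\ \Longrightarrow\ e=0\ \Longrightarrow\ a=0 .$$
2. In the resulting monad $\mathcal O(-1)^2\to\mathcal O^7\to\mathcal O(1)^2$, the second map is unique up to coordinates. The first map then varies in a vector space, so irreducibility is immediate.

The proof uses no spectra, space curves, moduli of reflexive sheaves or spectral sequences, and it quotes no theorem on restriction to planes. It treats all points of $\mathcal B$ at once.

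The techniques are classical. Lemma 1 is a known restriction property (compare [EHV]), proved here by gluing sections along a pencil in the spirit of Barth [Ba]. The argument with two sections in Lemma 2 appears in [Co, Lemma 1.1]. Lemma 5 is Horrocks' method of killing cohomology, as in [BH].

### Standard facts

Besides Serre duality, Serre vanishing and semicontinuity, we use the following.

* **Riemann–Roch.** A bundle $E$ on $\mathbb P^3$ with Chern character $r-n\eta^2$, where $\eta$ is the hyperplane class, has $\chi(E(t))=r\binom{t+3}{3}-n(t+2)$.
* **Grauert–Mülich–Spindler** [OSS, Ch. II, §2.1]. A slope semistable bundle on $\mathbb P^n$ restricts to a general line as $\bigoplus\mathcal O(a_i)$ with $0\le a_i-a_{i+1}\le1$.
* **Castelnuovo–Mumford** [Mu, Lecture 14]. A coherent sheaf $G$ on $\mathbb P^n$ is *$m$-regular* if $H^i(G(m-i))=0$ for all $i>0$. It is then $(m+1)$-regular, and $G(m)$ is globally generated.
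* **Hilbert–Burch** [Ei, Theorem 20.15]. Let $G$ be a rank 3 bundle on a smooth surface, with sections $s_1,s_2$. If the zero scheme $Z$ of $s_1\wedge s_2$ is finite, there is an exact sequence $0\to\mathcal O^2\to G\to I_Z\otimes\det G\to0$.
* **Stability and moduli** [HL, §§1.2, 2.3, 4.3, 4.5]. Slope stable implies stable, which implies slope semistable. Stability is open in flat families. A stable sheaf $F$ has $\operatorname{Hom}(F,F)=\mathbb C$. If also $\operatorname{Ext}^2(F,F)=0$, the moduli scheme is smooth at $F$ of dimension $\dim\operatorname{Ext}^1(F,F)$.

We write $\mathbb P^3=\mathbb P(V)$, so that $V^*$ is the space of linear forms, and $E_X$ for the restriction of $E$ to $X$.

## 2. Every bundle in $\mathcal B$ is an instanton bundle

Fix $F\in\mathcal B$. Its Chern character is $3-2\eta^2$, so
$$\chi(F(-3))=2,\qquad \chi(F(-2))=0,\qquad \chi(F(-1))=-2,\qquad \chi(F)=-1. \tag{1}$$
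Since $\chi(\mathcal O(t))>\chi(F(t))/3$ for large $t$, stability forbids a nonzero map $\mathcal O\to F$. Slope semistability forbids a nonzero map $F\to\mathcal O(-1)$. Thus
$$H^0(F)=0,\qquad H^0(F^*(-1))=0,\qquad H^3(F(t))=0\ \text{ for } t\ge-3, \tag{2}$$
where the last statement follows from the second by duality.

**Lemma 1.** *There is a plane $H$ with $H^0(F_H(-1))=H^0(F_H^*(-1))=0$.*

*Proof.* By Grauert–Mülich–Spindler, $F$ has splitting type $(0,0,0)$ or $(1,0,-1)$ on some line $L$. Let $E$ be $F$ or $F^*$. Then
$$H^0(E(-1))=0,\qquad H^0(E_L(-2))=0,\qquad h^0(E_L(-1))\le1.$$
By semicontinuity on the pencil of planes through $L$, it suffices to find, for each choice of $E$, one plane $H\supset L$ with $H^0(E_H(-1))=0$.

Every plane $H=\{\ell=0\}$ through $L$ has $H^0(E_H(-2))=0$. Indeed, a nonzero section, divided by the largest possible power of the equation of $L$ in $H$, would restrict to a nonzero section of $E_L(t)$ with $t\le-2$. The sequence
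$$0\to E(-2)\xrightarrow{\ \ell\ } I_L\otimes E(-1)\to E_H(-2)\to0$$
therefore gives an injection
$$\mu_\ell\colon H^1(E(-2))\to N:=H^1(I_L\otimes E(-1)).$$
As $H$ moves in the pencil $\mathbb P^1$, the images of the $\mu_\ell$ form a subbundle
$$H^1(E(-2))\otimes\mathcal O_{\mathbb P^1}(-1)\subset N\otimes\mathcal O_{\mathbb P^1}.$$
This subbundle has no nonzero sections, so only $0\in N$ lies in all these images.

Suppose that $H^0(E_H(-1))\neq0$ for every $H\supset L$. These spaces inject into $H^0(E_L(-1))$, because $H^0(E_H(-2))=0$. So $H^0(E_L(-1))$ is spanned by a section $s\ne0$ that extends to every $H\supset L$.

Let $\delta(s)\in N$ be the obstruction to extending $s$ to $\mathbb P^3$. It maps to zero in every $H^1(E_H(-2))$, so it lies in the image of every $\mu_\ell$. Hence $\delta(s)=0$, and $s$ extends to $\mathbb P^3$. This contradicts $H^0(E(-1))=0$. ∎

**Lemma 2.** $h^2(F(-1))\le1$.

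*Proof.* Take $H$ as in Lemma 1. The exact sequences $H^1(F_H(t))\to H^2(F(t-1))\to H^2(F(t))$ and Serre vanishing give
$$h^2(F(-1))\le\sum_{t\ge0}h^1(F_H(t)).$$
By Lemma 1 and duality, $H^2(F_H(-1))=H^2(F_H)=0$. If $H^1(F_H)=0$, then $F_H$ is 1-regular and the sum is zero.

Otherwise, since $\chi(F_H)=\chi(F)-\chi(F(-1))=1$, there are two linearly independent sections $s_1,s_2$ of $F_H$. By Lemma 1, no nonzero section of $F_H$ or of $\bigwedge^2F_H\cong F_H^*$ vanishes on a curve. If $s_1\wedge s_2$ were zero, then $s_2/s_1$ would be a regular function outside a finite set, hence constant. So $s_1\wedge s_2\neq0$, its zero scheme $Z$ is finite, and we have an exact sequence
$$0\to\mathcal O_H^2\to F_H\to I_Z\to0 .$$
Here $Z$ has length 2, because $\chi(F_H)=1$. Thus $h^1(I_Z)=1$ and $h^1(I_Z(t))=0$ for $t\ge1$. Since $h^1(F_H(t))\le h^1(I_Z(t))$, the sum is at most 1. ∎

**Lemma 3.** *Every vector bundle $E$ on $\mathbb P^3$ with $H^0(E)=0$ satisfies*
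$$h^1(E(-2))\le\max\{0,\ 2h^1(E(-1))-4\}.$$

*Proof.* Two independent linear forms define a line $L$ and a Koszul sequence
$$0\to E(-2)\to E(-1)^2\to I_L\otimes E\to0.$$
Since $H^0(I_L\otimes E)=0$, no nonzero $\xi\in H^1(E(-2))$ is killed by both forms. So for every $\xi\ne0$ the map
$$V^*\to H^1(E(-1)),\qquad \ell\mapsto\ell\xi,$$
has rank at least 3.

Put $b=h^1(E(-1))$ and suppose $H^1(E(-2))\ne0$. Then $b\ge3$, and $H^1(E(-2))$ is a linear space of $b\times4$ matrices that meets the cone of matrices of rank $\le2$ only at $0$. Its dimension is therefore at most the codimension of that cone, which is $(b-2)(4-2)=2b-4$. ∎

**Proposition 4.** *$F$ is an instanton bundle, and $h^1(F(-1))=h^2(F(-3))=2$.*

*Proof.* Put $a=h^1(F(-2))$ and $e=h^2(F(-1))$. By (1), (2) and duality,
$$h^1(F(-1))=e+2,\qquad h^1(F^*(-2))=h^2(F(-2))=a,\qquad h^1(F^*(-3))=e .$$
By (2), Lemma 3 applies to $F$ and to $F^*(-1)$. It gives
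$$a\le2e,\qquad e\le\max\{0,\,2a-4\}.$$
Lemma 2 says $e\le1$. Hence $a\le2$, hence $e=0$, hence $a=0$. Together with (2), this shows that $F$ is an instanton bundle with $h^1(F(-1))=2$.

Finally, Lemma 3 for $F(-1)$ gives $H^1(F(-3))=0$. So $h^2(F(-3))=2$ by (1) and (2). ∎

## 3. Every bundle in $\mathcal B$ is a quotient of one fixed bundle

**Lemma 5.** *For $F\in\mathcal B$ there are exact sequences of vector bundles*
$$0\to\mathcal O(-1)^2\xrightarrow{\ \alpha\ }K\to F\to0,\qquad 0\to K\to\mathcal O^7\xrightarrow{\ \beta\ }\mathcal O(1)^2\to0. \tag{3}$$

*Proof.* The space $\operatorname{Ext}^1(F,\mathcal O(-1))$ is Serre dual to $H^2(F(-3))$. A basis of it defines the first extension, for which the connecting map $H^2(F(-3))\to H^3(\mathcal O(-4))^2$ is bijective. Proposition 4 then gives
$$H^3(K(-3))=0,\qquad H^2(K(-2))=0,\qquad h^1(K(-1))=2.$$

A basis of $H^1(K(-1))$ defines an extension $0\to K\to M\to\mathcal O(1)^2\to0$, for which the connecting map $H^0(\mathcal O^2)\to H^1(K(-1))$ is bijective. Hence
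$$H^1(M(-1))=H^2(M(-2))=H^3(M(-3))=0.$$
So $M$ is 0-regular and thus globally generated. It has rank 7 and trivial determinant, so seven sections that are independent at one point are independent everywhere. Therefore $M\cong\mathcal O^7$. ∎

**Lemma 6.** *In suitable coordinates $x,y,z,w$ and a suitable basis of $\mathcal O^7$, the map $\beta$ is*
$$\beta_0=\begin{pmatrix}x&y&0&z&w&0&0\\ 0&x&y&0&0&z&w\end{pmatrix}.$$
*Moreover, $H^1(F(1))=0$ and $h^0(F(1))=6$.*

*Proof.* Since $H^0(K)=H^0(F)=0$, the seven columns of $\beta$ are linearly independent in the 8-dimensional space $V^*\oplus V^*$. So they form a basis of a hyperplane
$$\{(\ell,m):\ \ell(p)=m(q)\},$$
where $p,q\in V$ are not both zero.

If $p$ and $q$ were multiples of one vector $v\ne0$, this equation would be a nontrivial relation between the two rows of $\beta(v)$. That contradicts the surjectivity of $\beta$. So we may choose coordinates with $q=(1,0,0,0)$ and $p=(0,1,0,0)$. The columns of $\beta_0$ are then a basis of the hyperplane.

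The map $H^0(\mathcal O(1))^7\to H^0(\mathcal O(2))^2$ given by $\beta_0$ is onto. Indeed, the last four columns give all pairs of quadrics in the ideal $(z,w)$, and the first three give
$$(x^2,0),\quad (xy,0),\quad (xy,x^2),\quad (y^2,xy),\quad (0,xy),\quad (0,y^2).$$
So $H^1(K(1))=0$ and $h^0(K(1))=28-20=8$. The first sequence in (3) now gives $H^1(F(1))=0$ and $h^0(F(1))=6$. ∎

## 4. Proof of the Theorem

Proposition 4 and Lemma 6 prove the second sentence of the Theorem. Note that $\beta_0$ has rank 2 at every point, and put $K_0=\ker\beta_0$.

**Irreducibility.** In the vector space $\operatorname{Hom}(\mathcal O(-1)^2,K_0)$, let $U$ be the open set of maps that are injective on every fibre and have stable cokernel. These cokernels have rank 3 and total Chern class $(1-\eta^2)^{-2}=1+2\eta^2$. By Lemmas 5 and 6, the morphism
$$GL(V)\times U\to\mathcal B,\qquad (g,\alpha)\mapsto g^*\operatorname{coker}\alpha,$$
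is surjective. So $\mathcal B$ is irreducible, provided that $U\neq\emptyset$.

**Nonemptiness.** Define $\alpha$ by
$$\alpha^{T}=\begin{pmatrix}z&w&0&w-x&-y-z&0&-x\\ 0&z&w&-y&0&-x&-y\end{pmatrix}.$$
Direct multiplication gives $\beta_0\alpha=0$. The fourth column of $\alpha^T$ minus the seventh is $(w,0)$. It follows that the columns of $\alpha^T$ span the same space as
$$(y,0),\quad(x,y),\quad(0,x),\quad(z,0),\quad(w,0),\quad(0,z),\quad(0,w).$$
These are the columns of $\beta_0$ with $x$ and $y$ interchanged. So $\alpha^T$, like $\beta_0$, has rank 2 at every point and has columns that are linearly independent over $\mathbb C$.

Hence $F=\ker\beta_0/\operatorname{im}\alpha$ is a vector bundle, and neither $F$ nor $F^*=\ker\alpha^T/\operatorname{im}\beta_0^T$ has a nonzero section. A subsheaf of $F$ of rank 1 or 2 with $c_1\ge0$ would give a nonzero section of $F$ or of $\bigwedge^2F\cong F^*$. So $F$ is slope stable, and $\alpha\in U$.

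**Smoothness and dimension.** Let $F\in\mathcal B$ be arbitrary. Applying $\operatorname{Hom}(-,F)$ to (3) gives exact sequences
$$H^i(F)^7\to\operatorname{Ext}^i(K,F)\to H^{i+1}(F(-1))^2,$$
$$H^{i-1}(F(1))^2\to\operatorname{Ext}^i(F,F)\to\operatorname{Ext}^i(K,F).$$
By (3), $H^j(F(t))=0$ for $j\ge2$ and $t\ge-1$. By Lemma 6, $H^1(F(1))=0$. Hence $\operatorname{Ext}^i(F,F)=0$ for $i\ge2$.

The Chern character of $F^*\otimes F$ is $(3-2\eta^2)^2=9-12\eta^2$, so $\chi(F^*\otimes F)=9-24=-15$. Therefore $\mathcal B$ is smooth at $F$, of dimension
$$\dim\operatorname{Ext}^1(F,F)=1-\chi(F^*\otimes F)=16. \qquad ∎$$

**Remark (not used in the proof).** Not every bundle in $\mathcal B$ is slope stable. Let $E$ be a slope stable rank 2 bundle with $c_1=0$ and $c_2=2$ [Ha, Example 3.1.1]. Since $\chi(E)=-2$ and $H^3(E)=0$, there is a nonsplit extension
$$0\to E\to F\to\mathcal O\to0.$$
We have $H^0(F)=0$ and $\operatorname{Hom}(E,\mathcal O)=0$. So $E$ is the only saturated subsheaf of $F$ of rank 1 or 2 with $c_1\ge0$. Since $\chi(E(t))/2<\chi(F(t))/3$ for large $t$, the bundle $F$ is stable but not slope stable. It has $H^0(F^*)\ne0$, which is why §2 uses only the weaker vanishing $H^0(F^*(-1))=0$.

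## References

[ASSS] A. V. Andrade, D. R. Santiago, D. D. Silva, L. C. S. Sobral, *On rank 3 instanton bundles on $\mathbb P^3$*, arXiv:2305.09866.

[Ba] W. Barth, *Some properties of stable rank-2 vector bundles on $\mathbb P_n$*, Math. Ann. 226 (1977), 125–150.

[BH] W. Barth, K. Hulek, *Monads and moduli of vector bundles*, Manuscripta Math. 25 (1978), 323–347.

[Ch] M.-C. Chang, *Stable rank 2 reflexive sheaves on $\mathbb P^3$ with small $c_2$ and applications*, Trans. Amer. Math. Soc. 284 (1984), 57–89.

[Co] I. Coandă, *Stable rank 3 vector bundles on $\mathbb P^3$ with $c_1=0$, $c_2=3$*, arXiv:2103.11723.

[EHV] L. Ein, R. Hartshorne, H. Vogelaar, *Restriction theorems for stable rank 3 vector bundles on $\mathbb P^n$*, Math. Ann. 259 (1982), 541–569.

[Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[Ha] R. Hartshorne, *Stable vector bundles of rank 2 on $\mathbb P^3$*, Math. Ann. 238 (1978), 229–280.

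[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[HT] M. Halic, R. Tajarod, *On the rationality of the moduli space of instanton bundles on the projective 3-space*, arXiv:1805.06414.

[Mu] D. Mumford, *Lectures on Curves on an Algebraic Surface*, Princeton University Press, 1966.

[OSS] C. Okonek, M. Schneider, H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.
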